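\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\be}{\beta}
\newcommand{\la}{\lambda}
\newcommand{\ep}{\varepsilon}
\newcommand{\vp}{\varphi}
\newcommand{\f}{\mathcal{F}}
\newcommand{\g}{\mathcal{G}}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{prop}{Proposition}[section]
\newtheorem{cor}[prop]{Corollary}
\newtheorem{theo}[prop]{Theorem}
\newtheorem{lem}[prop]{Lemma}
\theoremstyle{definition}
\newtheorem{rem}[prop]{Remark}

\begin{document}

\title{An elementary proof of the minimax lower bound for semiparametric
McKean-Vlasov SDEs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Belomestny, Pilipauskait\.e and Podolskij showed that the interaction function
of a McKean-Vlasov SDE cannot be estimated from its invariant law at a better
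than logarithmic rate. We give a short proof of their theorem, based on the
quantile coupling of two invariant densities and an integration by parts. It
needs no logarithmic Sobolev inequality and no smallness condition on the
potential, and it covers every tail exponent.

\bigskip
{\it Key words}: invariant density, McKean-Vlasov SDEs, minimax bounds,
quantile coupling.

\bigskip
{\it AMS 2010 subject classifications.} 62G20, 62M05, 60H10.
\end{abstract}

\section{Introduction} \label{sec1}

McKean-Vlasov equations, which go back to \cite{McKean}, describe a typical
particle in a large system with weak pairwise interaction. The drift is the
convolution of an interaction function with the law of the solution. Recovering
this function from data is therefore a deconvolution problem in which the kernel
depends on the unknown.

Nonparametric inference for such models has been developed in \cite{DMH,NPR},
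among others. The work closest to ours is that of Belomestny, Pilipauskait\.e
and Podolskij \cite{BPP}, whose potential is an even polynomial of degree $2J$
plus a bounded function $\be$. They construct an estimator of $\be'$ with a
logarithmic rate. Their main theorem \cite[Theorem 5.1]{BPP} is the accompanying
lower bound: given $N$ observations from the invariant law, the minimax squared
$L^2$ error is at least of order $(\log N)^{-p/J}$, where $p>1/2$ measures the
decay of $\be'$. Lower bounds in related settings were later obtained in
\cite[Section 4]{BPZ}, and in \cite[Section 3.3]{ABPPZ} for a confined model
with a sufficiently small interaction force.

The proof in \cite{BPP} perturbs $\be$ far from the origin. The difficulty is
that the invariant density is defined implicitly, so that such a perturbation
changes it everywhere. To control this effect, \cite{BPP} bounds the
Kullback-Leibler divergence by a logarithmic Sobolev inequality and splits the
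difference of the scores into $J+1$ terms. All but one of them are bounded by the
divergence again, through the total variation and Hellinger distances and a
separate lemma on sharp moment bounds. They must then be absorbed into the left
hand side. This requires explicit constants throughout, and it succeeds only
under a smallness condition on the potential.

In this paper we keep the idea of a distant perturbation and replace the rest of
the argument. Under the quantile coupling, the term that carries the implicit
dependence has a favourable sign, because the polynomial is convex. Nothing has
to be absorbed, and crude bounds suffice elsewhere. The tools are not new. Our
coupling computation is a stationary, one-dimensional form of the one behind
Wasserstein contraction for granular media equations, see \cite{CMV} and
\cite[Section 1]{BGG}, which stems from McCann's displacement convexity
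\cite{McCann}. The passage from a coupling to the divergence follows Polyanskiy
and Wu \cite[Proposition 1]{PW}. On the real line both take a few lines of
calculus, which we give in full. The only result quoted in the proofs is
Pinsker's inequality.

Section~\ref{sec2} describes the model. In Section~\ref{sec3} we state the lower
bound and deduce \cite[Theorem 5.1]{BPP} from it. Section~\ref{sec4} contains
concluding comments, and Section~\ref{sec5} the proofs.

\section{The model and its invariant density} \label{sec2}

Fix $J\ge1$ and known coefficients $\boldsymbol{a}=(a_1,\dots,a_J)$, all
nonnegative, with $a_1>0$ and $a_J>0$. Put
\[
P(y):=\sum_{j=1}^J a_j y^{2j}, \qquad \text{so that} \qquad P''\ge 2a_1 .
\]
Let $C_b^2(\R)$ be the space of $C^2$ functions $f$ with $f,f',f''$ bounded. The
unknown parameter is an even function $\be\in C_b^2(\R)$ with
$\inf\be''>-2a_1$. The potential $\vp=P+\be$ defines the equation
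\[
d\overline X_t=dB_t-\tfrac12(\vp'\star\mu_t)(\overline X_t)\,dt,
\qquad \mu_t=\operatorname{Law}(\overline X_t),
\]
where $B$ is a Brownian motion and $\star$ denotes convolution. Since $\vp$ is
even and uniformly convex, there is exactly one centred invariant law $\Pi_\be$,
see \cite{Malrieu} or \cite[Theorem 2.1]{BGG}. Its density is even and satisfies
\begin{equation} \label{pi}
\pi_\be=Z_\be^{-1}\exp(-V_\be), \qquad V_\be:=(P+\be)\star\pi_\be,
\end{equation}
with a normalising constant $Z_\be$. These facts serve only to define the model:
our arguments apply to any choice of even probability densities solving
\eqref{pi}. We write $\pi_0,V_0,\Pi_0$ when $\be=0$.

As in \cite[Section 5]{BPP}, the data are $N$ independent observations with law
$\Pi_\be$. Infima over $\be'_N$ run over all estimators of $\be'$ based on these
data.

\section{Lower bound for the nonparametric component} \label{sec3}

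The class $\f$ studied in \cite{BPP} consists of the even functions
$f\in C_b^2(\R)$ with $\|f\|_\infty\le C_0$, $\|f'\|_\infty\le C_1$,
$f''\ge -C_2$ and
\begin{equation} \label{limsup}
\limsup_{y\to\infty}\, y^{2p}\int_y^\infty|f'(u)|^2du\le C .
\end{equation}
Here $p>1/2$ and $C,C_0,\la>0$, and it is assumed that $C_2:=2a_1-\la>0$ and
\begin{equation} \label{small}
C_1:=\la^{1/2}\Big(1-\sum_{j=2}^J \frac{2jc_ja_j}{\la^j}\Big)>0,
\qquad c_j^2:=\frac{2(4j-2)!}{(2j-1)!}.
\end{equation}
This is the smallness condition mentioned above. It excludes, for instance,
$P(y)=y^2+y^4$. We do not need it, and we work with a smaller class. For $p\ge0$
and $0<r<2a_1$, let $\g_{p,r}$ be the set of even, compactly supported
$f\in C^2(\R)$ such that
\[
\|f\|_\infty,\ \|f'\|_\infty,\ \|f''\|_\infty\le r
\qquad\text{and}\qquad \int_\R |y|^{2p}|f'(y)|^2dy\le r^2 .
\]

\begin{theo} \label{main}
Let $p\ge0$, $0<r<2a_1$ and $0<\ep<1$. There is a constant $c_0>0$, depending
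only on $p,r,\ep,\boldsymbol{a}$, such that for every $N\ge2$
\begin{equation} \label{bound}
\inf_{\be'_N}\sup_{\be\in\g_{p,r}}\Pi_\be^{\otimes N}
\Big(\|\be'_N-\be'\|^2_{L^2(\R)}>c_0(\log N)^{-p/J}\Big)\ge 1-\ep .
\end{equation}
\end{theo}
\begin{proof} This is proved in Section~\ref{proofmain}. \end{proof}

\begin{cor}[{\cite[Theorem 5.1]{BPP}}] \label{cor}
There is a constant $c_0>0$, depending only on $p,C,C_0,\boldsymbol{a},\la$,
such that for every $N\ge2$
\[
\inf_{\be'_N}\sup_{\be\in\f}\Pi_\be^{\otimes N}
\Big(\|\be'_N-\be'\|^2_{L^2(\R)}>c_0(\log N)^{-p/J}\Big)\ge \frac12 .
\]
The same holds if the upper limit in \eqref{limsup} is replaced by the supremum
over $y>0$.
\end{cor}
\begin{proof}
Let $r=\min(C_0,C_1,C_2,C^{1/2})<2a_1$. Every $f\in\g_{p,r}$ satisfies
$y^{2p}\int_y^\infty|f'|^2\le r^2\le C$ for all $y>0$. Hence both versions of
$\f$ contain $\g_{p,r}$, and we apply Theorem~\ref{main} with $\ep=1/2$.
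\end{proof}

\noindent
The theorem rests on the next estimate, in which $K$ denotes the
Kullback-Leibler divergence and $\kappa:=2^{-2J-1}a_J$.

\begin{prop} \label{key}
There is a constant $A$, depending only on $r$ and $\boldsymbol{a}$, such that
\[
K(\Pi_\be,\Pi_0)\le A\exp(-\kappa M^{2J})
\]
whenever $M\ge2$ and $\be\in\g_{p,r}$ vanishes on $[-M,M]$.
\end{prop}
\begin{proof} This is proved in Section~\ref{proofkey}. \end{proof}

\begin{rem}
Condition \eqref{limsup} places no restriction on compactly supported functions.
Thus $\f$ also contains $\g_{0,r}$, and the case $p=0$ of Theorem~\ref{main}
shows that no estimator is uniformly consistent over $\f$. This does not
conflict with the upper bounds of \cite{BPP}, which concern a fixed $\be$. It
shows that a minimax rate calls for a uniform tail condition, which is why we
impose one in $\g_{p,r}$. \qed
\end{rem}

\section{Conclusions and outlook} \label{sec4}

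The logarithmic lower bound comes from two features of the polynomial $P$. Its
leading term makes the invariant law light-tailed, and its convexity makes this
law stable under a change of the potential. No relation between the sizes of the
coefficients is involved. We have not revisited the upper bounds of
\cite[Section 4]{BPP}. Their rate for $\be'$ assumes that $\be'$ is entire of
exponential type, and we do not claim that the rate in \eqref{bound} is attained
over $\g_{p,r}$. It would be interesting to know how much smoothness is needed to
attain it.

\section{Proofs} \label{sec5}

The symbol $\lesssim$ denotes an inequality up to a factor that depends only on
$r$ and $\boldsymbol{a}$.

\subsection{A preliminary result}

\begin{lem} \label{tail}
Let $\be\in\g_{p,r}$ and $Y\sim\Pi_\be$. Then, for all $u\ge1$ and $y\in\R$,
\[
\P(|Y|>u)\lesssim\exp(-a_Ju^{2J}), \qquad \E[Y^{4J}]\lesssim1, \qquad
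|V'_\be(y)|\lesssim1+|y|^{2J-1}.
\]
\end{lem}

\begin{proof}
Since $Y$ is symmetric, $\E[P(y-Y)]$ is an even polynomial in $y$ with
nonnegative coefficients and leading term $a_Jy^{2J}$. Also
$|\be\star\pi_\be|\le r$. Pick $x\in[0,1]$ with $\pi_\be(x)\le1$. For $|y|\ge1$
we get
\[
\pi_\be(y)\le\exp\big(V_\be(x)-V_\be(y)\big)\le\exp\big(2r+a_J-a_Jy^{2J}\big).
\]
Integration gives the first two bounds. The third follows from the second,
because $V'_\be(y)=\E[(P'+\be')(y-Y)]$.
\end{proof}

\subsection{Proof of Proposition \ref{key}} \label{proofkey}

Let $F_0,F_\be$ be the distribution functions of $\Pi_0,\Pi_\be$. The densities
are continuous and positive, so $T:=F_\be^{-1}\circ F_0$ is a $C^1$ bijection of
$\R$ with $T'>0$. Let $X\sim\Pi_0$ and $Y:=T(X)\sim\Pi_\be$, and write
$\|U\|_2:=\E[U^2]^{1/2}$ for a random variable $U$.

If $\pi=Z^{-1}e^{-V}$ is either of the two densities and $g\in L^2(\pi)$ is $C^1$
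with $g'\ge-1$, then $\int gV'\pi=\int g'\pi$. Indeed, integrate by parts on
$[-R,R]$. The functions $gV'\pi$ and $g\pi$ are integrable by Lemma~\ref{tail},
and in particular the boundary terms tend to zero along some sequence
$R\to\infty$. We apply this to $g(x)=T(x)-x$ under $\pi_0$ and to
$g(y)=T^{-1}(y)-y$ under $\pi_\be$. Adding the two identities gives
\begin{equation} \label{sign}
\E\big[(Y-X)\big(V'_0(X)-V'_\be(Y)\big)\big]
=\E\Big[T'(X)+\frac1{T'(X)}-2\Big]\ge0 .
\end{equation}
Let $(\tilde X,\tilde Y)$ be an independent copy of $(X,Y)$ and put
\[
\xi:=X-\tilde X,\qquad \eta:=Y-\tilde Y,\qquad D:=P'(\xi)-P'(\eta)-\be'(\eta).
\]
By \eqref{pi}, the left hand side of \eqref{sign} equals $\E[(Y-X)D]$. As $P'$
and $\be'$ are odd, exchanging the two copies changes the sign of $D$. Hence
$\E[(\eta-\xi)D]=2\E[(Y-X)D]\ge0$. Together with $P''\ge2a_1$, this yields
\[
2a_1\|\eta-\xi\|_2^2\le\E\big[(\eta-\xi)(P'(\eta)-P'(\xi))\big]
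\le-\E\big[(\eta-\xi)\be'(\eta)\big]\le\|\eta-\xi\|_2\,\|\be'(\eta)\|_2 .
\]
We have $\|\eta-\xi\|_2^2=2\|Y-X\|_2^2$, since $Y-X$ is centred. Moreover,
$\be'(\eta)=0$ unless $|Y|$ or $|\tilde Y|$ exceeds $M/2$. By Lemma~\ref{tail},
\begin{equation} \label{close}
8a_1^2\|Y-X\|_2^2\le\|\be'(\eta)\|_2^2\le2r^2\,\P(|Y|>M/2)
\lesssim\exp(-2\kappa M^{2J}).
\end{equation}

Finally, let $h:=\log(\pi_\be/\pi_0)$. Then $\E[h(Y)]=K(\Pi_\be,\Pi_0)$ and
$\E[h(X)]=-K(\Pi_0,\Pi_\be)\le0$. Since $h'=V_0'-V_\be'$, the mean value theorem
and Lemma~\ref{tail} give
\[
K(\Pi_\be,\Pi_0)\le\E[h(Y)-h(X)]
\lesssim\E\big[(1+|X|^{2J-1}+|Y|^{2J-1})\,|Y-X|\big]\lesssim\|Y-X\|_2 .
\]
The claim now follows from \eqref{close}. \qed

\subsection{Proof of Theorem \ref{main}} \label{proofmain}

Fix an integer $k\ge2/\ep$ and a nonzero function $\psi\in C^2(\R)$, supported
in $(0,1)$, with $|\psi|,|\psi'|,|\psi''|\le r$. Fix $L\ge2$ so large that
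$AN^{1-\kappa L^{2J}}\le\ep^2/2$ for all $N\ge2$. Given $N\ge2$, set
\[
M:=\big\lceil L(\log N)^{1/(2J)}\big\rceil, \qquad
b(y):=(2M)^{-p-1/2}\sum_{m=M}^{2M-1}\psi(|y|-m).
\]
Then $2\le M\le2L(\log N)^{1/(2J)}$. The $2M$ bumps that form $b$ have disjoint
supports in $\{M<|y|<2M\}$, so $|b|,|b'|,|b''|\le r$ and
\[
\|b'\|_{L^2(\R)}=(2M)^{-p}\|\psi'\|_{L^2(\R)}, \qquad
\int_\R|y|^{2p}|b'(y)|^2dy\le\|\psi'\|_{L^2(\R)}^2\le r^2 .
\]
Thus the functions $\be_i:=(i/k)\,b$, $1\le i\le k$, belong to $\g_{p,r}$ and
vanish on $[-M,M]$. Pinsker's inequality \cite[Lemma 2.5]{Tsybakov} states that
$|\mu(E)-\nu(E)|\le(K(\mu,\nu)/2)^{1/2}$ for probability measures $\mu,\nu$ and
any event $E$. With Proposition~\ref{key} and the choice of $L$, it gives
\begin{equation} \label{tv}
\big|\Pi_{\be_i}^{\otimes N}(E)-\Pi_0^{\otimes N}(E)\big|
\le\big(NK(\Pi_{\be_i},\Pi_0)/2\big)^{1/2}\le\ep/2 .
\end{equation}

Let $\be'_N$ be any estimator and $\delta:=\|b'\|_{L^2(\R)}/(3k)$. The functions
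$\be_i'$ are at least $3\delta$ apart in $L^2(\R)$, so the $k$ events
$E_i:=\{\|\be'_N-\be'_i\|_{L^2(\R)}\le\delta\}$ are disjoint. One of them
therefore has $\Pi_0^{\otimes N}(E_i)\le1/k\le\ep/2$, and for this $i$ we get
$\Pi_{\be_i}^{\otimes N}(E_i)\le\ep$ from \eqref{tv}. Since
\[
\delta^2\ge c_0(\log N)^{-p/J} \qquad\text{with}\qquad
c_0:=\frac{\|\psi'\|_{L^2(\R)}^2}{9k^2(4L)^{2p}},
\]
this proves \eqref{bound}. \qed

\end{document}
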